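# Surrogate data of optimal spectral accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogates for nonlinearity tests are usually required to take the same values as the data and to have nearly the same Fourier amplitudes. With the standard iterative scheme, the squared amplitude error has been observed to level off at $N^{-1/2}$ to $N^{-3/2}$ for $N$ samples. We prove that the best possible squared error is $N^{-4+o(1)}$ for all data with bounded power and at most exponentially large density. This includes the usual nonlinear rescalings of Gaussian linear processes. A randomization scheme is given which reaches $N^{-4+\eta}$ for any $\eta>0$. Its surrogates stay at a macroscopic distance from all shifted and reversed copies of the data, and for Gaussian data they are asymptotically uncorrelated with these copies. Below $N^{-4-\eta}$, every surrogate is such a copy except for a vanishing fraction of its entries. The scheme is not computationally efficient.

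---

Irregular behavior in a measured signal need not come from nonlinear dynamics. Linear correlations and a distorting measurement device can produce much the same appearance. The method of surrogate data [1] addresses this by comparing the signal with random sequences that share its simple properties. These properties are commonly imposed as constraints on each sequence [2]. A constraint that is met only approximately can then itself be mistaken for nonlinearity.

For the null hypothesis of a Gaussian linear process observed through a monotonic function, the customary constraints are the set of values and the power spectrum. Schreiber and Schmitz [3] showed that the amplitude adjusted surrogates of [1] have a biased spectrum, and they reduced the bias by imposing the two constraints in alternation. In their simulations the squared error saturated at about $N^{-1/2}$ for a cubed autoregressive process and at about $N^{-3/2}$ for Mackey–Glass data. They expected exact agreement to be possible only for trivial copies of the data. How the attainable accuracy depends on the data and on $N$ was left open.

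Higher accuracy has since been obtained by simulated annealing [4,5], by partial amplitude adjustment [6], and by an initial wavelet step [7]. The evidence in these works is numerical. On the theoretical side, Bendory, Edidin and Gonzalez [8] characterized exact equality of spectra for signals with generic values. For distinct values, their results leave only shifts and reversals. They pose the corresponding question for approximate equality as an open direction. Elser and Eisebitt [9] studied a noise induced transition to uniqueness for binary signals. We know of no earlier determination of the accuracy limit for continuous data.

In this letter we find that limit and give a scheme which attains its exponent. Indices are taken modulo $N$. A permutation $\pi$ acts through its matrix $P$ by $(Px)_{\pi(i)}=x_i$. The letter $g$ always denotes one of the $2N$ shifts and reversals $i\mapsto t\pm i$. With $\omega_k=2\pi k/N$ and $\hat x_k=N^{-1/2}\sum_n x_ne^{i\omega_kn}$, we measure the error by

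$$\Delta(x,y)^2=\frac1N\sum_{k=0}^{N-1}\big(|\hat x_k|-|\hat y_k|\big)^2 .\tag{1}$$

The discrepancy used in [3] is computed after smoothing the spectrum. By the triangle inequality it is at most $N\Delta^2/\|x\|^2$.

A heuristic count suggests the answer. There are $N!$ rearrangements and about $N/2$ amplitudes, so about $N!\,\epsilon^{N/2}$ rearrangements should have $\Delta\le\epsilon$. This number is large for $\epsilon\gg N^{-2}$. Counts of this kind are familiar from vector balancing [10]. Here, however, the constraints are quadratic in the data, and for some permutations they are far from independent. The count also does not tell us whether the solutions are anything more than slightly perturbed copies of the data.

The scheme is as follows. Let $m=\lfloor (N-1)/2\rfloor$, and let $A(x)\in\mathbb R^m$ have components $A_k=\sqrt2\,|\hat x_k|$, $k=1,\dots,m$. Given the data $s$ and a tolerance $\epsilon$, put $R=\epsilon\sqrt N/3$. Draw $u$ uniformly from the ball of radius $R$ in $\mathbb R^m$ and store the target $z=A(s)+u$. (Perturbing the target is an idea taken from Barber and Janson [11].) Let $\Omega$ be the set of permutations with

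$$\|A(Ps)-z\|\le R .$$

For even $N$, require in addition that $Ps$ have the same *label* $\lfloor \hat s_{N/2}/\epsilon\rfloor$ as $s$. Now draw random shuffles until one lies in $\Omega$, and return $\tilde s=Ps$. The procedure terminates because $\Omega$ contains the identity. The surrogate has exactly the values of the data, and $\Delta(s,\tilde s)\le\epsilon$ always holds.

We need one assumption. Let $s$ have a probability density $p$. Suppose there are constants $K\ge1$, $D>0$ and numbers $f_k=f_{-k}\in[1/K,K]$ such that, with probability tending to one,

$$s\in\mathcal G=\Big\{x:\sum_k|\hat x_k|^2/f_k\le N\Big\},\qquad p(s)\le e^{DN}/|\mathcal G| .\tag{2}$$

Here $|\mathcal G|$ is the volume. Taking $\mathcal G$ to be a ball, we see that (2) holds whenever $\|s\|^2$ and $\log p(s)$ are at most a constant times $N$.

This covers $s_n=h(X_n)$ for any ergodic Gaussian process $X$ with positive innovation variance and any increasing $C^1$ function $h$ with $\mathbb E\,h(X_0)^2<\infty$ and $\mathbb E|\log h'(X_0)|<\infty$. Indeed, the Gaussian density is at most $C^N$, and the ergodic theorem controls $\sum h(X_n)^2$ and $\sum\log h'(X_n)$. Both autoregressive examples of [3] are of this form. The assumption also covers any bounded signal observed with independent white noise of bounded density and finite variance.

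**Theorem.** *Assume (2) and let $\epsilon=N^{-a}$. The following statements hold with probability tending to one.*

*(a) If $1\le a<2$, then $|\Omega|=N!\,\epsilon^{N/2}e^{O(N)}$, and*
$$\min_g\|\tilde s-gs\|\ge c\sqrt N$$
*for a constant $c=c(a,K,D)>0$.*

*(b) If $1\le a<2$ and $M>0$ is fixed, then either $\sum_k|\hat s_k|^4>MN$ or*
$$\max_g\frac{|\langle\tilde s,gs\rangle|}{N}\le 25\sqrt{\frac{MD}{2-a}} .$$

*(c) If $a>2$ and $\delta>0$ is fixed, then every permutation with $\Delta(s,Ps)\le\epsilon$ agrees with some $g$ at all but $\delta N$ places.*

Under (2) we have $\|s\|^2\ge cN$ with probability tending to one. Thus the discrepancy of [3] can be brought down to $N^{-4+\eta}$ by nontrivial surrogates.

To see what (b) implies, let $s$ be a centered stationary Gaussian series with a continuous positive spectrum $f$, normalized so that its average is the variance. Take $f_k=e^{D}f(\omega_k)$. By Fejér's theorem the quadratic form in (2) has mean $(e^{-D}+o(1))N$, and its variance is $O(N)$. By Szegő's theorem, $p(s)|\mathcal G|=e^{DN/2+o(N)}$ in probability. So (2) holds for every $D>0$. Since $\mathbb E\sum|\hat s_k|^4=O(N)$, we may take $M$ large and then $D$ small. The correlation of $\tilde s$ with the data therefore tends to zero in probability, uniformly over all shifts and reversals.

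The proof has three ingredients. We first show that permutations with dependent constraints are rare. We then use a flow to compare the tolerance $\epsilon$ with a much coarser one, at which rearrangements can be counted by volume. Finally we bound $|\Omega|$ from below, using the fact that the data itself is a solution.

Below, $C$ and $c$ denote constants independent of $N$, and error terms are uniform in the vectors and permutations involved. Fix $0<\gamma\le1/20$ and put

$$\tau=N^{-\gamma},\qquad b=2-20\gamma,\qquad \kappa=2D/\gamma .$$

Let $\mathcal G_j=(1+j\tau)\mathcal G$, and let $\nu_j(x)$ be the number of $P$ with $Px\in\mathcal G_j$. A displacement of size $o(\tau\sqrt N)$ takes $\mathcal G_j$ into $\mathcal G_{j+1}$, and $|\mathcal G_j|=e^{o(N)}|\mathcal G|$. Let $v(r)$ be the volume of the ball of radius $r$ in $\mathbb R^m$. Call a set *negligible* if it fills at most a fraction $e^{-2DN+o(N)}$ of $\mathcal G$. By (2), the data avoids such a set with probability tending to one.

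Call $x$ *regular* if at most $\kappa N/\log N$ of its amplitudes $A_k$ are below $\sqrt\tau$. The irregular points are negligible. To see this, note that the uniform density on $\mathcal G$ is at most $e^{o(N)}$ times the Gaussian density with $\mathbb E|\hat x_k|^2=f_k$. Under the latter the $A_k$ are independent, with $\Pr(A_k<\sqrt\tau)\le K\tau$. For $j=\lceil\kappa N/\log N\rceil$ we have $\binom mj(K\tau)^j=e^{-\gamma\kappa N+o(N)}$, as required.

The projection of $x$ onto the $k$th frequency plane is $A_k\sqrt{2/N}\cos(\omega_kn+\phi_k)$. Let $U_x$ be the $N\times m$ matrix with the orthonormal columns $\sqrt{2/N}\cos(\omega_kn+\phi_k)$, where $\phi_k$ is arbitrary if $A_k=0$. If $y$ has phases $\psi_k$, the rows $r_i$ of $U_x$ and $r'_j$ of $U_y$ satisfy

$$2\langle r_i,r'_j\rangle=e_-(j-i)+e_+(j+i),\qquad e_\pm(t)=\frac2N\sum_{k=1}^m\cos(\omega_kt+\psi_k\pm\phi_k).\tag{3}$$

By orthogonality, $\sum_te_\pm(t)^2\le1$. Taking $y=x$ and using the Cauchy–Schwarz inequality, we get for any set $S$ of rows

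$$\sum_{i\in S}\|r_i\|^2\le|S|/2+\sqrt N .\tag{4}$$

We will round to the grid $\tau^5\mathbb Z^N$. A grid point in $\mathcal G_1$ has at most $CN^{1-2\gamma}$ entries larger than $N^\gamma$ in modulus. Its other entries, which we call *ordinary*, take at most $3N^{6\gamma}$ values. Hence only $e^{o(N)}$ different histograms occur.

The first lemma says that losing one constraint costs a factor of almost $N^{-2}$ in probability. Exposing a matrix row by row goes back to Komlós [12], and a regularized determinant is used to track the rows in [13].

**Lemma 1.** *Let $\bar x\in\mathcal G_1$ be a grid point and $\bar y$ a rearrangement of it. Let $P$ be uniform among the permutations with $P\bar x=\bar y$. Let $d(P)$ be the number of singular values of $Z=U_{\bar x}-P^{T}U_{\bar y}$ that are at most $2\sqrt\tau$. Then*
$$\mathbb E\,N^{b\,d(P)}\le e^{o(N)} .$$

*Proof.* It suffices to show that $\Pr(d(P)=d)\le N^{-bd}$ for $d\ge N/\log^2N$. Take a permutation with $d(P)=d$. The rows of $Z$ are $\xi_i=r_i-r'_{\pi(i)}$. We will find at least $(2-o(1))d$ values $\pi(i)$ that can be predicted from earlier ones. Choose the integer $T$ such that $\mu=2^{-T}\in[4\tau,8\tau)$.

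We begin by giving the rows weights. Put

$$H=Z^TZ+\sum_iw_ir_ir_i^T ,$$

and start with all $w_i=\mu$, so that $H$ equals $H_*=Z^TZ+\mu I$. As long as some $w_i<1$ satisfies $w_i\,r_i^TH^{-1}r_i\le T^{-5}$, double it. At the end $w_i=2^{-L_i}$ with $0\le L_i\le T$, and

$$r_i^TH^{-1}r_i>T^{-5}2^{L_i}\qquad\text{whenever }L_i>0 .\tag{5}$$

There are at most $NT$ doublings, and each multiplies $\det H$ by at most $1+T^{-5}$. Since $H\ge H_*$, at most $2NT^{-4}=o(d)$ eigenvalues of $H_*^{-1}H$ exceed $2$. Also $H_*\le2\mu$ on a subspace of dimension $d$. Therefore $H\le4\mu$, as a quadratic form, on a subspace $E$ of dimension $d'=(1-o(1))d$.

Let $n(t)$ count the rows with $L_i>t$. The squared projections of the $r_i$ onto $E$ sum to $d'$. Rows with $L_i\le T-\sqrt T$ contribute at most $4\cdot2^{-\sqrt T}d'$ to this sum. By (4),

$$n(T-\sqrt T)\ge(2-o(1))d .$$

Consider the numbers $t=j\lceil\sqrt T\rceil$ with $0\le j\le T^{1/4}$. One of them satisfies $n(t)\le2n(t+\lceil\sqrt T\rceil)$, since otherwise $n$ would drop by a factor $2^{T^{1/4}}\gg\log^2N$. For this $t=o(T)$, put

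$$S=\{i:L_i>t\},\qquad l_i=\max(L_i-t,0),\qquad\Sigma=\sum_il_i .$$

Then

$$|S|\ge d,\qquad\Sigma\ge|S|\sqrt T/2,\qquad\Sigma\ge(2-o(1))dT .\tag{6}$$

Next we compare the determinants of

$$H_0=\sum_i2^{-l_i}r_ir_i^T,\qquad H_1=H_0+\sum_{i\in S}\xi_i\xi_i^T .$$

Note that $\mu I\le H_0\le I$ and $H_1\le2^tH$. Apply concavity of the logarithm to each eigenvalue of $H_0$, and then apply (4) to the sets $\{i:l_i>j\}$. This gives

$$\log_2\det H_0\ge-\sum_il_i\|r_i\|^2\ge-\Sigma/2-T\sqrt N .$$

The matrix $H_1$ has at most $|S|$ eigenvalues above $1$, none above $5$, and at least $d'$ that are at most $2^{t+2-T}$. With (6) we obtain

$$\log_2\frac{\det H_1}{\det H_0}\le\Sigma/2-dT+o(\Sigma).\tag{7}$$

Now add the terms $\xi_i\xi_i^T$, $i\in S$, to $H_0$ in increasing order of $i$. Let $H_{(i)}$ be the matrix just before the $i$th term is added, and put $q_i=r_i^TH_{(i)}^{-1}r_i$. Since $H_{(i)}\le2^tH$, (5) gives $q_i\ge T^{-5}2^{l_i}$. Call $i$ *predictable* if $\xi_i^TH_{(i)}^{-1}\xi_i\le q_i/4$.

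No row decreases the determinant, and a row that is not predictable multiplies it by at least $T^{-5}2^{l_i}/4$. As $|S|\log T=o(\Sigma)$, (7) shows that the $l_i$ of the unpredictable rows sum to at most $\Sigma/2-dT+o(\Sigma)$. Since $l_i\le T$, the number $n_*$ of predictable rows satisfies $n_*T\ge\Sigma/2+dT-o(\Sigma)$. By (6),

$$n_*\ge(2-o(1))d,\qquad n_*\ge|S|/(6\sqrt T).\tag{8}$$

If $i$ is predictable and $j=\pi(i)$, the Cauchy–Schwarz inequality gives $r_j'^{\,T}H_{(i)}^{-1}r_i\ge q_i/2$. On the other hand,

$$\sum_j\big(r_j'^{\,T}H_{(i)}^{-1}r_i\big)^2=\|H_{(i)}^{-1}r_i\|^2\le q_i/\mu .$$

So $\pi(i)$ belongs to a list of at most $4/(\mu q_i)\le N^{2\gamma}$ candidates. This list is determined by the numbers $l_1,\dots,l_N$ and the earlier values of $\pi$ on $S$.

It remains to take a union bound over the numbers $l_i$ and the set of predictable rows. For given $|S|$ and $n_*$, there are at most

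$$\binom N{|S|}(2T)^{|S|}=e^{O(|S|\log\log N)}=N^{o(n_*)}$$

choices, by (6) and (8). Fix one choice and expose $\pi$ on $S$ in order. Each $\pi(i)$ is uniform among the unused positions $j$ with $\bar y_j=\bar x_i$.

Of the rows designated as predictable, $n'=(1-o(1))n_*$ carry ordinary entries. If $k$ of these carry the same value, their numbers of available positions are distinct positive integers, with product at least $k!$. The product over all values is therefore at least $n'!/(3N^{6\gamma})^{n'}$. The probability that all these rows hit their lists is at most

$$(3N^{8\gamma})^{n'}/n'!=N^{-(1-8\gamma-o(1))n_*}.$$

Summing over $|S|$ and $n_*$ and using (8) gives the bound $N^{-bd}$ for large $N$. ∎

We turn to the comparison of tolerances. To avoid the singularity at zero amplitude, define

$$B_k(x)=\sqrt{A_k(x)^2+\tau^2},\qquad W(x)=\prod_{k=1}^m2\pi B_k(x).$$

The map $B$ is 1-Lipschitz. A change of $B$ by $o(\tau\sqrt N)$ changes $\log W$ by $o(N)$. For fixed $P$ and $u$, let

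$$G(x)=B(Px)-B(x)-u .$$

Let $J$ be the $N\times m$ matrix whose columns are the gradients of the $G_k$. Then $J=P^TV(Px)-V(x)$, where $V(x)=U_x\,\mathrm{diag}(A_k/B_k)$. In terms of the singular values $\sigma_j$ of $J$, the effective number of lost constraints is

$$\chi(x,P)=\sum_{j=1}^m\frac{\tau^2}{\tau^2+\sigma_j^2}.$$

The map $x\mapsto J$ is $2/\tau$-Lipschitz in the Frobenius norm, and the vector of singular values is 1-Lipschitz in that norm (Mirsky's inequality). Hence $\chi$ changes by $O(N\tau)$ when $x$ moves by $O(\tau^3\sqrt N)$.

**Lemma 2.** *Let $N^{-C}\le\epsilon_1\le\tau^4$. There is a diffeomorphism $x\mapsto x'$ of $\mathbb R^N$ such that, wherever $\|G(x)\|\le\epsilon_1\sqrt N$,*

$$\|x'-x\|\le\tau^3\sqrt N,\qquad\|G(x')\|\le\tau^4\sqrt N,\qquad\det\frac{\partial x'}{\partial x}\ge(\tau^4/\epsilon_1)^{m-\chi(x,P)}e^{-o(N)} .$$

*Proof.* Put $Y=J(J^TJ+\tau^2I)^{-1}$ and follow the flow $\dot x=YG$ for the time $\log(\tau^4/\epsilon_1)$. The vector field is smooth and grows at most linearly, so the flow is a diffeomorphism. From $0\le J^TY\le I$ we get $\|G\|\le e^t\epsilon_1\sqrt N$ at time $t$. Together with $\|Y\|\le1/(2\tau)$, this gives the first two bounds.

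The divergence of the field is $m-\chi$ plus the trace of the linear map $w\mapsto(\partial_wY)G$. Differentiating $Y$ gives

$$\|\partial_wY\|\le3\tau^{-2}\|\partial_wJ\|\le3\tau^{-3}\big(\max_kA_k(w)+\max_kA_k(Pw)\big).$$

Write the trace as $\mathbb E\langle w,(\partial_wY)G\rangle$ for a standard Gaussian vector $w$. Its modulus is then at most $C\tau^{-3}\sqrt{N\log N}\,\|G\|\le CN\tau\sqrt{\log N}$. Along the trajectory $\chi$ varies by $O(N\tau)$, and the elapsed time is $O(\log N)$. Liouville's formula gives the third bound. ∎

The two lemmas combine as follows. For each $P$, let $E_P$ be a set of regular points of $\mathcal G$ on which

$$\|G\|\le\epsilon_1\sqrt N,\qquad\|A(Px)-A(x)\|\le\tau^3\sqrt N .$$

For $x\in E_P$, let $\bar x\in\mathcal G_1$ be the grid point nearest to $x'$, and put $\bar y=P\bar x$.

Apart from $\kappa N/\log N+O(N\tau^5)$ frequencies, the amplitudes of $\bar x$ and $\bar y$ are at least $\sqrt\tau/2$, so that $A_k/B_k\ge1-2\tau$. Thus $J(\bar x)+Z$ is a matrix of norm at most $4\tau$, plus a matrix whose nonzero columns are confined to the exceptional frequencies. Each singular value of $J(\bar x)$ above $\sqrt\tau$ contributes at most $\tau$ to $\chi$. It follows that

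$$\chi(x,P)\le d(P)+\kappa N/\log N+O(N\tau).$$

Let $\mathrm{st}(\bar x)$ be the number of permutations that fix $\bar x$, and let $\varrho$ be any nonnegative function on the grid. Change variables to $x'$, group the permutations according to $(\bar x,\bar y)$, and apply Lemma 1 to each group. The result is

$$\sum_P\int_{E_P}\Big(\frac{\tau^4}{\epsilon_1}\Big)^{m-\chi}N^{b\chi}\varrho(\bar x)\,dx\;\le\;e^{2\kappa N+o(N)}\sum_{(\bar x,\bar y)}\tau^{5N}\,\mathrm{st}(\bar x)\,\varrho(\bar x),\tag{9}$$

where the last sum runs over the pairs that occur.

*Proof of (a) and (b).* Take $\gamma=(2-a)/20$. We first bound $|\Omega|$ from below by a planting argument of the kind used in [14].

Fix a vector with distinct entries and consider its rearrangements. They share the number $\nu_2$ and carry $N^{O(1)}$ different labels. Given $z$ and a label, the set of accepted rearrangements is the same whichever of its members was the data. So for any function $Q\ge0$,

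$$\sum_{x}\Pr\nolimits_u\big(|\Omega|\le Q(z)\big)\le\frac{N^{O(1)}}{v(R)}\int Q(z)\,dz .$$

Here $x$ runs over the rearrangements in $\mathcal G_2$, and $z$ over the $R$-neighborhood of $A(\mathcal G_2)$. Choose

$$Q(z)=e^{-2DN}\,\nu_2\,\frac{v(R)}{|\mathcal G|}\prod_k2\pi\sqrt{z_k^2+\tau^2}.$$

Since $z_k\ge-R\ge-\tau/2$, each square root is at most $z_k+2\tau$. In polar coordinates, the integral of $\prod_k2\pi(z_k+2\tau)$ is at most the volume of the $2m$-dimensional section of $(1+C\tau)\mathcal G$ spanned by the frequency planes. This volume is $e^{o(N)}|\mathcal G|$.

The sum over $x$ is therefore at most $e^{-2DN+o(N)}\nu_2$. Integrating over the sets of values and using (2), we find that with probability tending to one

$$|\Omega|\ge e^{-2DN-o(N)}\,\nu_2(s)\,W(s)\,v(R)/|\mathcal G| .\tag{10}$$

Next we bound the number of undesirable members of $\Omega$. Call $(x,u)$ *admissible* if $x\in\mathcal G$ is regular and the $u_k^2$ with $A_k(x)<\sqrt\tau$ sum to at most $R^2/\sqrt{\log N}$. By Markov's inequality, $(s,u)$ is admissible with probability tending to one. We have

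$$B_k(Px)-B_k(x)=\lambda_k\big(A_k(Px)-A_k(x)\big),$$

where $0\le\lambda_k\le1$, and $\lambda_k\ge1-2\sqrt\tau$ if $A_k(x)\ge\sqrt\tau$. For admissible pairs and $P\in\Omega$, this gives $\|G(x)\|\le\epsilon_1\sqrt N$ with $\epsilon_1\sqrt N=(1+o(1))R$. Our choice of $\gamma$ ensures that $\tau^4/\epsilon_1\le N^b$. The integrand in (9) is thus at least $(\tau^4/\epsilon_1)^m\varrho(\bar x)$.

Let $\Pi$ be the projection onto the $m$ frequency planes, and let $x^\psi$ be $\Pi x$ with its phases replaced by $\psi$. Let $F(x,y)$ depend on $y$ only through $\Pi y$, and suppose it changes by $o(1)$ when its arguments move by $o(\sqrt N)$. Fix $\theta'<\theta$ and a set $\mathcal X\subset\mathcal G$. Suppose that, for uniformly random phases,

$$\Pr\nolimits_\psi\big(F(x,x^\psi)\ge\theta'\big)\le\beta\qquad\text{for all }x\in\mathcal X .$$

For fixed $u$, let $E_P$ consist of the $x\in\mathcal X$ with $(x,u)$ admissible, $P\in\Omega$, and $F(x,Px)\ge\theta$.

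Fix a grid point $\bar x$ that occurs in (9), and one point $x_*\in\mathcal X$ that gives rise to it. Let $y$ lie in the grid cube around any $\bar y$ that is paired with $\bar x$. Then

$$\|B(y)-B(\bar x)\|\le(1+o(1))\tau^4\sqrt N .$$

If $y$ has phases $\psi$, then $\Pi y$ is within $o(\sqrt N)$ of $x_*^\psi$, and hence $F(x_*,x_*^\psi)\ge\theta'$. The area element in the $k$th plane is $B_k\,dB_k\,d\psi_k$. The at most two remaining coordinates of $y$ are $O(\sqrt N)$. The total volume of these cubes therefore satisfies

$$\sum_{\bar y}\tau^{5N}\le e^{o(N)}\,\beta\,v(\tau^4\sqrt N)\,W(\bar x).$$

Now take $\varrho=1/(\nu_1W)$ in (9). We have $\nu_1(\bar x)\le\nu_2(x)$ and $W(\bar x)=e^{o(N)}W(x)$. The ratio $\nu_1(\bar x)/\mathrm{st}(\bar x)$ is the number of distinct rearrangements of $\bar x$ in $\mathcal G_1$. So the sum of $\mathrm{st}(\bar x)/\nu_1(\bar x)$ over the grid points of $\mathcal G_1$ is the number of histograms, which is $e^{o(N)}$. We obtain

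$$\sum_P\int_{E_P}\frac{dx}{\nu_2(x)W(x)}\le e^{2\kappa N+o(N)}\,\beta\,v(R).\tag{11}$$

The surrogate is uniform on $\Omega$. Combining (2), (10) and (11), and noting that $3D+2\kappa<5D/\gamma$, we arrive at

$$\Pr\big(s\in\mathcal X,\ F(s,\tilde s)\ge\theta\big)\le o(1)+e^{5DN/\gamma}\beta .\tag{12}$$

Thus an event of this form is unlikely for our surrogates as soon as it is exponentially unlikely, at a sufficient rate, for phase randomized ones.

For (a), we may replace $\mathcal G$ by the ball of radius $\sqrt{KN}$, at the cost of increasing $D$. Then $\nu_2=N!$ on $\mathcal G$. Polar coordinates give $\int_{\mathcal G}dx/W\le C^N$, so the complement of $\mathcal X=\{x\in\mathcal G:W\ge c_0^N\}$ is negligible for small $c_0$. Also $W\le C^N$ on $\mathcal G$, and $v(R)=\epsilon^{N/2}e^{O(N)}$. The lower bound on $|\Omega|$ is now (10). The upper bound follows from (11) with $F=\theta=0$ and $\beta=1$, together with (2) and Markov's inequality.

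For the distance, take $F=-\min_g\|\Pi(y-gx)\|/\sqrt N$, $\theta=-c$ and $\theta'=-2c$. The exponential Markov inequality bounds the phase probability by

$$2Ne^{4N}\prod_k\mathbb E_\psi\, e^{-A_k^2|e^{i\psi}-1|^2/c^2}\le2Ne^{4N}\prod_k\min(1,Cc/A_k)\le C^Nc^m/W(x).$$

The last step holds once $\tau\le c$. For small $c$, the right side of (12) tends to zero. This proves (a).

For (b), keep the original $\mathcal G$. Let $\mathcal X$ be the subset on which $\sum_k|\hat x_k|^4\le MN$, and take $F=\max_g|\langle\Pi y,gx\rangle|/N$. The quantity $\langle x^\psi,gx\rangle$ is a sum of independent centered terms bounded by $A_k^2$, and $\sum A_k^4\le2MN$. Hoeffding's inequality allows

$$\beta=4Ne^{-\theta'^2N/4M}.$$

Take $\theta'$ and $\theta$ to be $21$ and $22$ times $\sqrt{MD/(2-a)}$. Since $5D/\gamma=100D/(2-a)$, the right side of (12) tends to zero. The components removed by $\Pi$ contribute $O(N^{3/4})$ to the inner product. This proves (b). ∎

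*Proof of (c).* We first exclude data that is nearly symmetric under a reversal. Require

$$\frac2N\sum_k\big(1-\cos(2\phi_k+\omega_kt)\big)>4c_1\qquad\text{for all integers }t.\tag{13}$$

Under the uniform measure on $\mathcal G$ the phases are independent and uniform. So (13) fails on a fraction at most $Ne^{2N}(C\sqrt{c_1})^m$ of $\mathcal G$. This is negligible for a small $c_1<1/4$ that depends only on $D$.

Let $x$ satisfy (13), and apply (3) with $y=Px$. Among all entries of $e_-$ and $e_+$ together, at most one exceeds $1-c_1$. Two such entries in the same vector would violate $\sum e_\pm^2\le1$. One in each vector would violate (13), because

$$1-\cos(\alpha-\alpha')\le2(1-\cos\alpha)+2(1-\cos\alpha').$$

Each of $e_\pm$ has at most $N^{2/5}$ entries of modulus above $N^{-1/5}$. The pair $(\pi(i)-i,\pi(i)+i)$ determines $i$ up to two choices. So for all but $2N^{4/5}$ indices $i$, one of $e_-(\pi(i)-i)$ and $e_+(\pi(i)+i)$ has modulus at most $N^{-1/5}$. Hence

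$$\|U_x-P^TU_{Px}\|_F^2\ge\sum_i\Big(1-\max\big\{e_-(\pi(i)-i),\,e_+(\pi(i)+i)\big\}\Big)-o(N).$$

Every term is nonnegative. A term can be smaller than $c_1$ only where $\pi$ agrees with one particular $g$. If $\pi$ differs from every $g$ at more than $\delta N$ places, the right side is at least $c_1\delta N-o(N)$.

For such $P$, let $E_P$ be the set of regular $x\in\mathcal G$ that satisfy (13) and $\Delta(x,Px)\le\epsilon$. Take $u=0$ and $\epsilon_1=\epsilon$. On $E_P$, regularity implies that $J$ differs from $P^TU_{Px}-U_x$ by $o(\sqrt N)$ in Frobenius norm. Since $\sigma_j\le2$,

$$m-\chi\ge\|J\|_F^2/5\ge c_1\delta N/6 .$$

Apply (9) with $\varrho=1$. Because $\tau^4/\epsilon\ge N^{b+a-2}$, the integrand is at least $N^{bm+(a-2)c_1\delta N/6}$. The right side of (9) is at most $C^NN!$, since each $\bar x$ has $N!/\mathrm{st}(\bar x)$ rearrangements. Therefore

$$\sum_P|E_P|\le C^NN^{10\gamma N-(a-2)c_1\delta N/6}.$$

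The constant $c_1$ does not depend on $\gamma$, so we may choose $\gamma<(a-2)c_1\delta/60$. The total volume then decays faster than any exponential, and the union of the $E_P$ is negligible. ∎

Some comments on the scope of these results are in order. The scheme is optimal in accuracy but very slow: by (a), it needs about $N^{aN/2}$ shuffles per surrogate. Annealing [4] can be directed at the same set $\Omega$, but we have no bound on its running time. We make no claim that the optimal exponent can be reached in polynomial time. The theorem does show that the saturation levels reported in [3] for rescaled linear data are far from the limit set by the data. It also shows that no algorithm, however long it runs, can pass $N^{-2}$ in the unsmoothed error (1) by a power of $N$ without essentially returning the data. All statements are asymptotic. Coarsely digitized data and noise-free deterministic signals do not satisfy (2).

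Spectral accuracy should also be distinguished from the size of the resulting test. Suppose $s$ is Gaussian with a circulant covariance whose eigenvalues are bounded above and below. Given the values, the target and the label, the data is distributed over the accepted rearrangements with weights that differ by factors $\exp O(\epsilon\sqrt N\,\|s\|)$. For $a>1$, the data and independent draws from the same $\Omega$ are then exchangeable up to $O(N^{1-a})$ in total variation. The usual rank test exceeds its nominal size by at most this amount, whatever the statistic. For a nonlinear measurement function the weights are no longer nearly equal, and we do not assert the same conclusion.

In summary, continuous data of length $N$ admits nontrivial surrogates with exactly its values and with rms amplitude error $N^{-2+\eta}$, and essentially only trivial ones with error $N^{-2-\eta}$. Within the class (2), the exponent depends neither on the distribution of the data nor on its correlations.
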